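\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\title[The automorphic Hermite--Minkowski theorem]
{The automorphic Hermite--Minkowski theorem by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chenevier proved that a number field whose root-discriminant is small in terms
of $w$ carries only finitely many cuspidal algebraic automorphic
representations of $\GL_n$, all $n$ taken together, with a prescribed conductor
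and with weights in $\{0,\dots,w\}$. We give a short proof of this theorem with
the same constants, both unconditionally and under GRH.

The explicit formula is not used. The unconditional statement comes from one
application of the maximum modulus principle, and the conditional one from the
positivity of Fej\'er's kernel.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Minkowski and Hermite, the discriminant of a number field
bounds its degree and leaves only finitely many possibilities for the field.
Odlyzko and Mestre found conditional analogues for Artin representations and
for abelian varieties (see \cite{Od,Me}). Chenevier \cite{Ch} obtained an
unconditional one for automorphic representations, in which the conductor
bounds the rank. The purpose of this paper is to give a simpler proof of his
theorem.

\subsection{Statements}
We write $\varpi$ for automorphic representations and keep $\pi$ for the
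number. The terms \emph{algebraic} and \emph{weights} have the same meaning as
in \cite{Ch}; see \S\ref{algebraic}. Over $\Q$ the result reads as follows.

\begin{thmintro}[Chenevier]\label{thmA}
The cuspidal algebraic automorphic representations of the groups $\GL_n$ over
$\Q$, $n\geq 1$, with a given conductor and with weights in $\{0,\dots,23\}$,
form a finite set.
\end{thmintro}

The general statement involves the digamma function $\psi=\Gamma'/\Gamma$. For
$m\geq 0$, put
\[
f(m)=\log\pi-\psi\Big(\frac{1+m}{2}\Big),\qquad
f^*(m)=\log 2\pi-\psi\Big(\frac12+m\Big).
\]
For an integer $w\geq 0$, let ${\rm M}(w)=(f(|i-j|))_{0\leq i,j\leq w}$, and
let $\Delta\subset\R^{w+1}$ be the simplex of vectors with nonnegative
coordinates of sum $1$. Set
\[
{\rm t}(w)=\min_{x\in\Delta}\,x\cdot{\rm M}(w)x,\qquad
{\rm r}(w)=e^{{\rm t}(w)},\qquad
{\rm r}^*(w)=8\pi e^{-\psi(1+w)}.
\]
In \cite{Ch}, ${\rm t}(w)$ is defined as $1/{\rm c}({\rm M}(w)^{-1})$, where
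${\rm c}$ is the sum of the entries of a matrix. Lemma \ref{energy}\,(iii)
shows that this is the same number. For a number field $E$ of degree $d$ we
write ${\rm r}_E=|{\rm disc}\,E|^{1/d}$. As in \cite{Ch}, (GRH) is the
assumption that, for $\varpi$ cuspidal and algebraic, all zeros of the
completed Rankin--Selberg function $\Lambda(s,\varpi\times\varpi^\vee)$ have
real part $1/2$.

\begin{thmintro}[Chenevier]\label{thmB}
Let $E$ be a number field, $\mathcal N$ a nonzero ideal of $\mathcal O_E$ and
$w\geq 0$ an integer. Suppose either that ${\rm r}_E<{\rm r}(w)$, or that
{\rm (GRH)} holds and ${\rm r}_E<{\rm r}^*(w)$. Then the cuspidal algebraic
automorphic representations of the groups $\GL_n$ over $E$, $n\geq 1$, with
conductor $\mathcal N$ and with weights in $\{0,\dots,w\}$, form a finite set.
\end{thmintro}

\subsection{Ideas of the proof and organization of the paper}
We keep Chenevier's outline. The logarithm of the conductor of
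$\varpi\times\varpi^\vee$ is at most $dn^2\log{\rm r}_E+O(n)$, by Bushnell and
Henniart. If it is also at least $dn^2({\rm t}(w)-o(1))$, then $n$ is bounded,
and a theorem of Harish-Chandra finishes the proof. So everything depends on
the lower bound.

In \cite{Ch} this bound is derived from the Weil--Mestre explicit formula,
applied to Odlyzko's test functions. The resulting quadratic forms, on the
Grothendieck rings of the Archimedean Weil groups, are then studied by means of
distributions on the circle and orthogonal polynomials. The later accounts
known to us \cite{CT,La} rest on the same method. We use the following three
observations instead.

(1) Divide the completed $L$-function by a product of $\Gamma$-functions which
is invariant under $s\mapsto 1-s$ and which essentially cancels the modulus of
the Archimedean factor on a line $\re s=\sigma$, with $\sigma$ slightly larger
than $1$. The duplication formula supplies such a product. By positivity of the
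Dirichlet coefficients, the quotient attains its largest modulus in the strip
$1-\sigma\leq\re s\leq\sigma$ at the real point $\sigma$. Its logarithmic
derivative there is therefore nonnegative, and this inequality is the lower
bound we want (Proposition \ref{uncond}). The zeros play no role.

(2) Under (GRH), one would like to evaluate the logarithmic derivative at
$s=1/2$, where the Dirichlet series diverges. It is enough to take a Fej\'er
mean of the Taylor series at $s=2$ (Proposition \ref{cond}).

(3) The multiplicities of the weights are nonnegative, so only the minimum of a
quadratic form on a simplex matters. The convexity of $f$ and $f^*$ identifies
this minimum in a few lines (Lemma \ref{energy}).

Point (3) is treated in \S\ref{secquad}, the $\Gamma$-factors in
\S\ref{secarch}, and points (1) and (2) in \S\ref{secbasic}. Theorem
\ref{thmB} is proved in \S\ref{secproof}. No result of \cite{Ch} is used. We do
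quote the same standard facts on automorphic representations as \cite{Ch}; they
are stated in \S\ref{algebraic} and \S\ref{RS}.

\subsection{Related work and complements}
The use of $\varpi\times\varpi^\vee$ in such questions goes back to Serre for
Artin representations \cite[\S8]{Po}, and was developed by Miller \cite{Mi} and
by Chenevier and Lannes \cite{CL}. The closest precedent for (1) that we know
is the work of Zimmert \cite{Zi}, who reached constants of Odlyzko's type from
a functional equation, positive coefficients and a quotient of
$\Gamma$-functions, by contour integration. Quotients of $\Gamma$-functions of
modulus $1$ on a vertical line are also familiar from Rademacher's form of the
Phragm\'en--Lindel\"of theorem \cite{Ra}. Point (2) is in the spirit of the
argument of Drinfeld and Vl\u{a}du\c{t} for curves \cite{DV} and of Ihara's
inequality for number fields \cite{Ih}. Point (3) is a discrete case of
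Frostman's maximum principle in potential theory; compare
\cite[Thm.~3.3]{PZ}.

In \S\ref{seccompl} we record an explicit bound for $n$. We also check by hand
the inequality ${\rm r}(23)>1$, obtained in \cite{Ch} by computer, and this
gives Theorem \ref{thmA}.

\section{Two quadratic forms}\label{secquad}

We write $\one=(1,\dots,1)\in\R^{w+1}$.

\begin{lemma}\label{energy}
Let $\phi:[0,\infty)\to\R$ be strictly decreasing and strictly convex, and put
$M=(\phi(|i-j|))_{0\leq i,j\leq w}$. Let $t$ be the minimum of $x\cdot Mx$ on
$\Delta$.
\begin{itemize}
\item[(i)] Any $u\in\Delta$ at which the minimum is attained has positive
coordinates and satisfies $Mu=t\one$.
\item[(ii)] If $y\in\R^{w+1}$ has coordinates of sum $1$, then
$\min_i(My)_i\leq t\leq\max_i(My)_i$.
\item[(iii)] $M$ is invertible if and only if $t\neq 0$, and then
$t=1/{\rm c}(M^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
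Let $S=\{j: u_j>0\}$, and put $P(x)=\sum_{j\in S}u_j\phi(|x-j|)$ for $x\in\R$,
so that $(Mu)_i=P(i)$. When $u$ moves towards the $i$-th vertex of $\Delta$,
the form varies at the rate $2(P(i)-t)$. Hence $P(i)\geq t$ for
$0\leq i\leq w$. As $\sum_i u_iP(i)=t$, we have $P=t$ on $S$. But $P$ is
strictly increasing to the left of $S$, strictly decreasing to the right of
$S$, and strictly convex between consecutive points of $S$. So $P<t$ outside
$S$. It follows that $S=\{0,\dots,w\}$, which proves (i).

Assertion (ii) follows from $t=Mu\cdot y=u\cdot My$.

If $M$ is invertible, then $u=tM^{-1}\one$, and summing the coordinates gives
$1=t\,{\rm c}(M^{-1})$. Conversely, suppose $t\neq0$ and $My=0$ with $y\neq0$.
Then $t\,\one\cdot y=u\cdot My=0$, so the line $u+\R y$ meets the boundary of
$\Delta$. The form is constant on this line, which contradicts (i).
\end{proof}

The lemma applies to $f$ and $f^*$, because $\psi'(x)=\sum_{k\geq0}(x+k)^{-2}$
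is positive and strictly decreasing for $x>0$. Let ${\rm M}^*(w)$ and
${\rm t}^*(w)$ be the matrix and the minimum attached to $f^*$.

\begin{prop}\label{tstar}
We have ${\rm t}^*(w)=\log 8\pi-\psi(1+w)=\log{\rm r}^*(w)$.
\end{prop}

\begin{proof}
Define $y_w=(y_{w,0},\dots,y_{w,w})$ by the partial fraction expansion
\[
R_w(z):=\frac{(z-\frac12)(z-\frac32)\cdots(z-w+\frac12)}{z(z-1)\cdots(z-w)}
=\sum_{j=0}^w\frac{y_{w,j}}{z-j}.
\]
Letting $z\to\infty$ shows that $\sum_j y_{w,j}=1$. For $i\in\Z$, put
$P_w(i)=\sum_j y_{w,j}\,\psi(\frac12+|i-j|)$. For every $k\in\Z$ we have
$\psi(\frac12+|k+1|)-\psi(\frac12+|k|)=1/(k+\frac12)$, and therefore
\[
P_w(i+1)-P_w(i)=R_w(i+\tfrac12).
\]
Thus $P_w$ is equal to a constant $c_w$ on $\{0,\dots,w\}$, and Lemma
\ref{energy}\,(ii) gives ${\rm t}^*(w)=\log2\pi-c_w$.

To find $c_w$, sum $y_{w+1,i}\,y_{w,j}\,\psi(\frac12+|i-j|)$ over $i$ and $j$
in the two possible orders:
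\[
c_{w+1}=\sum_{i=0}^{w+1}y_{w+1,i}P_w(i)=c_w+y_{w+1,w+1}\,R_w(w+\tfrac12).
\]
With $A=\frac12\cdot\frac32\cdots(w+\frac12)$, we have $y_{w+1,w+1}=A/(w+1)!$
and $R_w(w+\frac12)=w!/A$. So $c_{w+1}-c_w=1/(w+1)$. Since
$c_0=\psi(\frac12)=\psi(1)-\log4$, we obtain $c_w=\psi(1+w)-\log4$.
\end{proof}

The vector $y_w$ is the one found in \cite[\S2]{Ch} through Legendre
polynomials.

\section{Archimedean preliminaries}\label{secarch}

\subsection{A class of functions}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The duplication formula says that
$\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$.

Let $\mathcal P$ be the set of nowhere vanishing holomorphic functions $D$ on
$\re s>1$ for which there is a positive measure $\mu$ on $(0,\infty)$ with
\begin{equation}\label{defP}
-\frac{D'}{D}(s)=\int_0^\infty e^{-sx}\,d\mu(x)\qquad(\re s>1),
\end{equation}
the integral being absolutely convergent. This set is stable under products.

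\begin{lemma}\label{classP}
{\rm (i)} If $0\leq a\leq b$, then $\Gamma_\R(s+a)/\Gamma_\R(s+b)$ belongs to
$\mathcal P$.

{\rm (ii)} If $D\in\mathcal P$, $\sigma>1$ and $y\in\R$, then
$(D'/D)(\sigma)\leq0$ and $|D(\sigma+iy)|\leq|D(\sigma)|$.
\end{lemma}

\begin{proof}
By Gauss's integral for $\psi$, the function in (i) satisfies \eqref{defP} with
$d\mu=(e^{-ax}-e^{-bx})(1-e^{-2x})^{-1}dx$. The first inequality in (ii) is
clear. For the second, integrate \eqref{defP} from $\sigma$ to $\sigma+iy$:
\[
\log\Big|\frac{D(\sigma+iy)}{D(\sigma)}\Big|
=-\int_0^\infty e^{-\sigma x}\,\frac{1-\cos xy}{x}\,d\mu(x)\leq0.\qedhere
\]
\end{proof}

\subsection{Algebraic representations}\label{algebraic}
The Weil groups of $\C$ and $\R$ are $W_\C=\C^\times$ and
$W_\R=\C^\times\sqcup g\,\C^\times$, where $g^2=-1$ and $gzg^{-1}=\bar z$. For
$m\in\Z$ put $\chi_m(z)=(z/\bar z)^m$. The $\Gamma$-factor of a representation
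is multiplicative in direct sums. By \cite{Ta}, it is $\Gamma_\C(s+|m|)$ for
$\chi_m$ and for ${\rm Ind}_{\C^\times}^{W_\R}\chi_m$, it is $\Gamma_\R(s)$ for
the trivial character of $W_\R$, and it is $\Gamma_\R(s+1)$ for the sign
character.

Let $\varpi$ be a cuspidal automorphic representation of $\GL_n$ over $E$. For
each Archimedean place $v$, let $V_v$ be the Langlands parameter of $\varpi_v$,
a semisimple representation of $W_{E_v}$ of dimension $n$. An embedding
$\tau:E\to\C$ inducing $v$ (we write $\tau\mid v$) gives an inclusion
$\C^\times\subset W_{E_v}$. One calls $\varpi$ \emph{algebraic} if, for every
$\tau$,
\[
V_v|_{\C^\times}\simeq\bigoplus_{j=1}^n z^{p_{\tau,j}}\,\bar z^{\,q_{\tau,j}}
\qquad\text{with }p_{\tau,j},\,q_{\tau,j}\in\Z.
\]
Its \emph{weights} are the $p_{\tau,j}$, that is, the eigenvalues of the
infinitesimal characters. The $q_{\tau,j}$ are the $p_{\bar\tau,j}$, up to
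order. Clozel's purity lemma \cite[Lemme~4.9]{Cl} asserts that
$p_{\tau,j}+q_{\tau,j}$ is independent of $j$ and $\tau$. Consequently
\begin{equation}\label{restr}
(V_v\otimes V_v^\vee)|_{\C^\times}\simeq
\bigoplus_{j,l=1}^n\chi_{p_{\tau,j}-p_{\tau,l}}.
\end{equation}

\begin{lemma}\label{gammafactor}
If $\varpi$ is algebraic and $v$ is Archimedean, there is $D_v\in\mathcal P$
with
\[
\Gamma(s,V_v\otimes V_v^\vee)^2
=D_v(s)\prod_{\tau\mid v}\ \prod_{j,l=1}^n
\Gamma_\C(s+|p_{\tau,j}-p_{\tau,l}|).
\]
\end{lemma}

\begin{proof}
If $v$ is complex, there are two embeddings $\tau\mid v$, and \eqref{restr}
gives the formula with $D_v=1$. Suppose that $v$ is real. By \eqref{restr},
$U=V_v\otimes V_v^\vee$ is a direct sum of trivial characters, sign characters
and representations ${\rm Ind}\,\chi_m$. On these, $g$ has trace $1$, $-1$ and
$0$ respectively. Checking on each summand, we find
\[
\Gamma(s,U)^2=\Gamma(s,U|_{\C^\times})
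\Big(\frac{\Gamma_\R(s)}{\Gamma_\R(s+1)}\Big)^{\tr(g|U)}.
\]
As $g$ has finite order, the integer $\tr(g|U)$ equals $|\tr(g|V_v)|^2\geq0$.
Now apply Lemma \ref{classP}\,(i) and \eqref{restr}.
\end{proof}

\section{The basic inequality for Rankin--Selberg $L$-functions}
\label{secbasic}

\subsection{Quoted results}\label{RS}
Let $\varpi$ be a cuspidal automorphic representation of $\GL_n$ over $E$, of
conductor $\mathcal N$. Write $\|I\|$ for the norm of an ideal $I$, and put
$L(s)=L(s,\varpi\times\varpi^\vee)$ and
\[
\Lambda(s)=L(s)\prod_{v\mid\infty}\Gamma(s,V_v\otimes V_v^\vee),\qquad
N=|{\rm disc}\,E|^{n^2}\,\|\mathcal N(\varpi\times\varpi^\vee)\|,
\]
where $\mathcal N(\varpi\times\varpi^\vee)$ is the conductor of the pair. We
use the following facts.

\begin{itemize}
\item[(F1)] The function $\Lambda$ is meromorphic on $\C$. Its only poles are
simple ones at $0$ and $1$, and it is bounded in vertical strips away from
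them. The function $N^{s/2}\Lambda(s)$ is invariant up to sign under
$s\mapsto1-s$. See \cite{JS,JPS2,MW,GS}, or the survey \cite{Co}.
\item[(F2)] For $\re s>1$, the Euler product $L(s)$ converges absolutely and
$-L'/L$ is a convergent Dirichlet series with nonnegative coefficients
\cite{JS}, \cite[Lemma~a]{HR}. In particular $L\in\mathcal P$.
\item[(F3)] We have
$\|\mathcal N(\varpi\times\varpi^\vee)\|\leq\|\mathcal N\|^{2n-1}$
\cite[Thm.~1]{BH}.
\item[(F4)] Only finitely many $\varpi$ have given $n$, given $\mathcal N$ and
given parameters $V_v$ at all Archimedean places. This is Harish-Chandra's
finiteness theorem \cite[Thm.~1]{HC}, combined with the theory of the conductor
\cite[\S5]{JPS1}.
\end{itemize}

Suppose from now on that $\varpi$ is algebraic with weights in $\{0,\dots,w\}$.
Let $m_1,\dots,m_K$ be the list of the $K=dn^2$ integers
$|p_{\tau,j}-p_{\tau,l}|$; they lie in $\{0,\dots,w\}$. Put
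$\xi(s)=s^2(s-1)^2N^s\Lambda(s)^2$. By (F1), $\xi$ is entire, has polynomial
growth in vertical strips, and satisfies $\xi(1-s)=\xi(s)$. By (F2) and Lemma
\ref{gammafactor}, there is $D\in\mathcal P$ such that
\begin{equation}\label{shape}
\xi(s)=s^2(s-1)^2\,N^s\,D(s)\prod_{k=1}^K\Gamma_\C(s+m_k)\qquad(\re s>1).
\end{equation}
The next two propositions use nothing else about $\xi$.

\begin{prop}\label{uncond}
For $0<\varepsilon\leq1$ we have
\[
\log N\geq\sum_{k=1}^K f(m_k+\varepsilon)-\frac{10}{\varepsilon^2}.
\]
\end{prop}

\begin{proof}
Put $\sigma=1+\varepsilon$ and
\[
h(s)=\prod_{k=1}^K\Gamma_\R(s+m_k+1+2\varepsilon),\qquad
Z(s)=\frac{\xi(s)\,e^{2(s-1/2)^2/\varepsilon^2}}{h(s)\,h(1-s)}.
\]
The function $Z$ is entire and $Z(1-s)=Z(s)$. In a vertical strip, Stirling's
formula gives $1/(h(s)h(1-s))=O(e^{c|{\rm Im}\,s|})$ for some $c$. So the
Gaussian factor makes $Z$ tend to $0$ at infinity in the strip
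$1-\sigma\leq\re s\leq\sigma$. By the maximum principle and the symmetry, the
maximum of $|Z|$ on this strip is attained on the line $\re s=\sigma$.

By \eqref{shape} and the duplication formula, we have $Z=ABC$ on $\re s>1$,
where
\begin{align*}
A(s)&=s^2(s-1)^2\,e^{2(s-1/2)^2/\varepsilon^2},\\
B(s)&=D(s)\prod_{k=1}^K
\frac{\Gamma_\R(s+m_k+1)}{\Gamma_\R(s+m_k+1+2\varepsilon)},\\
C(s)&=N^s\prod_{k=1}^K\frac{\Gamma_\R(s+m_k)}{\Gamma_\R(2\sigma-s+m_k)}.
\end{align*}
On the line $s=\sigma+iy$, each of the three factors has its largest modulus at
$y=0$. For $A$, this is the inequality
\[
\frac{|A(\sigma+iy)|}{A(\sigma)}
=\Big(1+\frac{y^2}{\sigma^2}\Big)\Big(1+\frac{y^2}{\varepsilon^2}\Big)
e^{-2y^2/\varepsilon^2}\leq1.
\]
For $B$, it follows from Lemma \ref{classP}, since $B\in\mathcal P$. Finally
$|C|$ is constant on the line, because $2\sigma-s=\bar s$ there.

We conclude that $|Z(x)|\leq|Z(\sigma)|$ for all real $x\in[1-\sigma,\sigma]$.
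As $Z(\sigma)\neq0$, this forces $\re\,(Z'/Z)(\sigma)\geq0$. It remains to
observe that
\begin{gather*}
\frac{A'}{A}(\sigma)=\frac2\sigma+\frac6\varepsilon+\frac2{\varepsilon^2}
\leq\frac{10}{\varepsilon^2},\qquad \frac{B'}{B}(\sigma)\leq0,\\
\frac{C'}{C}(\sigma)
=\log N+2\sum_{k=1}^K\frac{\Gamma_\R'}{\Gamma_\R}(\sigma+m_k)
=\log N-\sum_{k=1}^K f(m_k+\varepsilon).\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{cond}
Assume {\rm (GRH)}. For every $\eta>0$ there is a constant $C_0$, depending
only on $\eta$ and $w$, such that
\[
\log N\geq\sum_{k=1}^K\big(f^*(m_k)-\eta\big)-C_0.
\]
\end{prop}

\begin{proof}
Lemma \ref{classP}\,(ii) shows that $D$ is bounded on $\re s\geq2$. By
\eqref{shape}, Stirling's formula, the symmetry and the growth in strips,
$\xi(\frac12+z)$ is then an even entire function of order at most $1$. Its
zeros are purely imaginary by (GRH), so its Hadamard product has the form
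$c\,z^{2r}\prod_\nu(1+z^2/\theta_\nu^2)$ with all $\theta_\nu>0$. Each
$1/(z\pm i\theta_\nu)$ has positive real part for $\re z>0$. Hence $\xi'/\xi$
is holomorphic with nonnegative real part on $\re s>1/2$.

Let $J\geq1$ be an integer. For a function $\varphi$ holomorphic near $s=2$,
write
\[
\varphi\big(2-\tfrac32z\big)=\sum_{l\geq0}a_lz^l,\qquad
T_J(\varphi)=\sum_{l=0}^{J-1}\Big(1-\frac lJ\Big)a_l.
\]
Thus $T_J(\varphi)$ is a Fej\'er mean of the Taylor series at the point $z=1$,
which corresponds to $s=1/2$. We apply the linear form $T_J$ to the identity
\[
\frac{\xi'}{\xi}(s)=\log N+\frac{D'}{D}(s)
+\sum_{k=1}^K\big(\psi(s+m_k)-\log2\pi\big)+\frac2s+\frac2{s-1},
\]
all of whose terms have real Taylor coefficients at $2$.

First, $T_J(\xi'/\xi)\geq0$. Indeed, the Fej\'er kernel
$F_J(\theta)=\sum_{|l|<J}(1-|l|/J)e^{il\theta}$ is nonnegative, so for
$\varphi=\xi'/\xi$ and $0<\rho<1$ we have
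\[
\sum_{l=0}^{J-1}\Big(1-\frac lJ\Big)a_l\rho^l
=\frac1{2\pi}\int_0^{2\pi}
\re\varphi\big(2-\tfrac32\rho e^{i\theta}\big)\,F_J(\theta)\,d\theta\geq0,
\]
and we let $\rho\to1$.

Second, $T_J(D'/D)\leq0$. Indeed, by \eqref{defP} the coefficients $a_l$ of
$-D'/D$ are the nonnegative numbers
$\frac1{l!}\int(3x/2)^le^{-2x}\,d\mu(x)$.

Third, for $m\geq0$ the function $\psi(2+m-\frac32z)$ is holomorphic for
$|z|<4/3$, so its Taylor series converges at $z=1$. It follows that
$T_J(\psi(s+m)-\log2\pi)$ tends to $-f^*(m)$ as $J\to\infty$.

Choose $J$ so that the error in this last limit is at most $\eta$ for
$m=0,\dots,w$. The proposition follows, with
$C_0=|T_J(\frac2s+\frac2{s-1})|$.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

Suppose first that ${\rm r}_E<{\rm r}(w)$, and put
$\delta={\rm t}(w)-\log{\rm r}_E>0$. Let $\varpi$ be a representation of
$\GL_n$ as in Theorem \ref{thmB}. For each of the $d$ embeddings $\tau$, let
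$x_\tau\in\Delta$ be the vector whose $i$-th coordinate is the proportion of
the weights $p_{\tau,1},\dots,p_{\tau,n}$ that are equal to $i$. Then
\[
\sum_{k=1}^K f(m_k)=n^2\sum_\tau x_\tau\cdot{\rm M}(w)x_\tau
\geq dn^2\,{\rm t}(w).
\]
Choose $\varepsilon\in(0,1]$ such that $f(m+\varepsilon)\geq f(m)-\delta/2$ for
$m=0,\dots,w$, and put $C_0=10/\varepsilon^2$. Proposition \ref{uncond} and
(F3) give
\[
dn^2\Big({\rm t}(w)-\frac\delta2\Big)-C_0\leq\log N
\leq dn^2\log{\rm r}_E+2n\log\|\mathcal N\|,
\]
and so
\begin{equation}\label{final}
\tfrac12\,d\,\delta\,n^2\leq2n\log\|\mathcal N\|+C_0.
\end{equation}

Suppose instead that (GRH) holds and ${\rm r}_E<{\rm r}^*(w)$. Then
$\delta={\rm t}^*(w)-\log{\rm r}_E$ is positive by Proposition \ref{tstar}. The
same computation with $f^*$ and ${\rm M}^*(w)$, using Proposition \ref{cond}
with $\eta=\delta/2$, gives \eqref{final} again.

In both cases $\delta$ and $C_0$ do not depend on $\varpi$, so $n$ is bounded.
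For a given $n$, the restrictions $V_v|_{\C^\times}$ have finitely many
possible values, since all $p_{\tau,j}$ and $q_{\tau,j}$ lie in
$\{0,\dots,w\}$. The same is then true of the $V_v$, because $V_v$ is a direct
summand of ${\rm Ind}_{\C^\times}^{W_{E_v}}(V_v|_{\C^\times})$. Theorem
\ref{thmB} now follows from (F4). \qed

\section{Complements: effectiveness and the case of $\Q$}\label{seccompl}

\subsection{An explicit bound for the rank}
Assume that $\delta=\log({\rm r}(w)/{\rm r}_E)$ is positive. We have
$\delta\leq f(0)<5$, and $|f'|\leq\frac12\psi'(\frac12)=\pi^2/4<5/2$ on
$[0,\infty)$. So we may take $\varepsilon=\delta/5$ in \S\ref{secproof}, which
gives $C_0=250/\delta^2$. Then \eqref{final} yields
\[
n\leq\frac{4\log\|\mathcal N\|}{d\,\delta}+\frac{23}{\sqrt{d\,\delta^3}}.
\]

\subsection{Proof of Theorem \ref{thmA}}
As ${\rm r}_\Q=1$, we must check that ${\rm t}(23)>0$. By Lemma
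\ref{energy}\,(ii), it suffices to find a vector $y$ with $\one\cdot y>0$ such
that all coordinates of ${\rm M}(23)y$ are positive. Take
\[
y=(9,4,3,3,2,2,\dots,2,2,3,3,4,9)\in\R^{24},\qquad\one\cdot y=70.
\]
Let $\gamma$ be Euler's constant, and define rational numbers $b_m$ by
$b_0=b_1=0$ and $b_{m+2}=b_m+2/(m+1)$. From $\psi(\frac12)=-\gamma-\log4$,
$\psi(1)=-\gamma$ and $\psi(x+1)=\psi(x)+1/x$, we get
\[
f(m)=\log2\pi+\gamma+(-1)^m\log2-b_m.
\]
Since $y_{23-j}=y_j$, we have $\sum_j(-1)^jy_j=0$, and therefore
\[
({\rm M}(23)y)_i=70(\log2\pi+\gamma)-S_i,\qquad
S_i=\sum_{j=0}^{23}y_j\,b_{|i-j|}.
\]
The rational numbers $S_i=S_{23-i}$ have the following values, to two decimal
places.
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\
S_i&168.86&168.24&168.06&167.58&168.53&168.35\\ \hline
i&6&7&8&9&10&11\\
S_i&167.88&167.34&166.85&166.46&166.18&166.04
\end{array}
\]
They are all less than $169$, whereas $\log2\pi+\gamma>2.415>169/70$. This
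proves Theorem \ref{thmA}. \qed

\medskip
Under (GRH) one may replace $23$ by $24$, as in \cite{Ch}, because
$\psi(25)<3.20<\log8\pi$.

\end{document}
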